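\documentclass[11pt,a4paper,oneside]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\I}{\mathrm i}
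\newcommand{\E}{\mathrm e}
\newcommand{\ball}{\mathrm B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\absn}[1]{\bigl\|\,|#1|\,\bigr\|}
\newcommand{\proofpointer}[1]{\par\noindent\emph{Proof:} #1.\par\medskip}

\title{Sharp lossless propagation bounds\\ with finitely many support-size moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perturbation theory for extended quantum systems relies on decomposing a time-evolved interaction into local terms.
For Hamiltonians with polynomial spatial decay, we determine the cost of such a decomposition, in time and in support size, when no spatial decay is given up.

More precisely, we consider fermions on any metric space with polynomial volume growth of order \(\nu\), and interaction norms \(\|\cdot\|_{p;k}\) with weight \(|X|^k(1+\diam X)^p\).
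Let \(a>\nu\), \(0\le p\le a\), and \(h>\beta(k+1)\), where \(\beta=(2a+2\nu)/(2a+\nu)\).
If the Hamiltonian is bounded in \(\|\cdot\|_{a;h}\), then the evolution of an interaction \(\Psi\) has a representative whose \(\|\cdot\|_{p;k}\)-norm is at most \(Cr(t)^{(k+1)\nu+p}\|\Psi\|_{p;h-1}\).
Here \(r(t)=(1+|t|)^{\max\{1,1/(a-\nu)\}}\), with a logarithmic correction at \(a=\nu+1\).
Neither the power of \(t\) nor the threshold \(\beta(k+1)\) can be lowered.

This strengthens a theorem of Teufel, which has a larger time exponent and assumes cell partitions and exponential support-size weights with a large rate.
We also prove the estimate with exponential weights, for every positive rate and without cell partitions.
As an application, the interactions with spatial exponent \(a\) and all support-size moments form a class that is closed under time evolution and quasi-adiabatic filtering.
The proofs apply to spin systems as well.
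\end{abstract}

\tableofcontents

\section{Introduction}

A Lieb--Robinson bound \cite{LR72} controls the evolution of one local observable.
Spectral flow, adiabatic expansions, and response theory need more, because they evolve all terms of an extensive perturbation at once and use the result as a new interaction \cite{BMNS12,NSY19}.
Each evolved term must then be split into local pieces that can be summed in an interaction norm.
When the interactions decay only polynomially, the choice of this splitting decides how much decay survives.

Let \((\Gamma,d)\) be a metric space with volume growth of order \(\nu\), and let \(\A_X^+\) be the even part of the CAR algebra over a finite set \(X\subseteq\Gamma\).
For an interaction \(X\mapsto\Psi(X)\in\A_X^+\), we use the norms
\begin{align}
 \|\Psi\|_{p;k}&:=\sup_{x\in\Gamma}\sum_{X\ni x}|X|^k(1+\diam X)^p\|\Psi(X)\|,
 \label{eq:pol}\\
 \|\Psi\|^\#_{p;\kappa}&:=\sup_{x\in\Gamma}\sum_{X\ni x}\E^{\kappa|X|}(1+\diam X)^p\|\Psi(X)\|.
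 \label{eq:exp}
\end{align}
For \(a>\nu\) and a Hamiltonian path bounded in \(\|\cdot\|^\#_{a;\kappa_0}\), Teufel \cite[Theorem~2.6]{Teufel26} constructed interactions \(\cT_{s,t}\Psi\) that represent the evolution of \(\Psi\) and satisfy
\begin{equation}
 \|\cT_{s,t}\Psi\|_{p;k}\le C(1+|t-s|)^{\frac{a+1}{a-\nu}((k+1)\nu+p)}\|\Psi\|^\#_{p;\kappa_0},
 \qquad 0\le p\le a.
 \label{eq:teufel}
\end{equation}
He calls the bound lossless because \(p\) is preserved, even for \(p=a\), and he shows that \(a>\nu\) is necessary.
The theorem requires a sufficiently large rate \(\kappa_0\) and partitions of \(\Gamma\), at every scale, into cells with boundedly many neighbors.
Its exponential hypothesis is not reproduced by his filtering estimates, so it cannot be applied directly to the generator of a spectral flow.

Our main result, Theorem~\ref{thm:pol}, replaces the exponential weights by finitely many moments and removes the cell hypothesis.
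Put
\begin{equation}
 \beta:=\frac{2a+2\nu}{2a+\nu}\in\Bigl(1,\frac43\Bigr),
 \qquad
 r(t):=\begin{cases}
 (1+|t|)^{1/(a-\nu)},&\nu<a<\nu+1,\\
 (1+|t|)\log^{\nu+2}(\E+|t|),&a=\nu+1,\\
 1+|t|,&a>\nu+1.
 \end{cases}
 \label{eq:beta-r}
\end{equation}
If the Hamiltonian path is bounded in \(\|\cdot\|_{a;h}\) for some \(h>\beta(k+1)\), then
\begin{equation}
 \|\cT_{s,t}\Psi\|_{p;k}\le C\,r(t-s)^{(k+1)\nu+p}\,\|\Psi\|_{p;h-1},
 \qquad 0\le p\le a.
 \label{eq:intro}
\end{equation}
For \(k=0\), moments of order \(4/3\) for the Hamiltonian and \(1/3\) for \(\Psi\) always suffice.
For \(\nu=3\), \(a=p=5\), and \(k=0\), the time exponent drops from \(24\) to \(8\).
Theorem~\ref{thm:exp} gives the corresponding bound in the norms \eqref{eq:exp}, for every \(\kappa>0\), and so improves the exponential estimate of \cite[Theorem~2.6]{Teufel26} as well.

Theorem~\ref{thm:opt} shows that \eqref{eq:intro} is sharp on \(\Z^\nu\), whichever representative is used.
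The power of \(|t-s|\) is attained.
If \(h<\beta(k+1)\), then \(h-1\) moments of \(\Psi\) are insufficient even for two-site Hamiltonians, and at \(p=a\), \(h\) moments of the Hamiltonian are insufficient even for onsite \(\Psi\).
The number of moments lost therefore grows linearly in \(k\).
We do not determine the logarithmic factor at \(a=\nu+1\).
We treat the borderline \(h=\beta(k+1)\) only for \(p=k=0\), where the termwise form of \eqref{eq:intro} fails.

The value of \(\beta\) comes from the following balance.
Consider an observable on \(N\) distant sites and a time of order one.
Enlarging its support by a distance \(\ell\) costs \(N\ell^\nu\) sites, and the couplings that reach farther have total strength \(\lambda=N\ell^{-a}\).
A unitary generated by terms of total strength \(\lambda\) can be expanded, with a bounded sum of norms, into pieces involving about \(\lambda^2\) terms each.
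The two costs agree when both equal \(N^\beta\).

The expansion just mentioned is due to Wan--Berta--Campbell \cite[Lemma~2]{WBC22}, who use it for Hamiltonian simulation.
We combine it with the swap construction of Arrighi--Nesme--Werner \cite{ANW11}, in the fermionic form of Farrelly--Short \cite{FS14}, to express the evolution of a large support through evolved single-site operators.
A fixed-point argument then gives Theorem~\ref{thm:pol}.
For Theorem~\ref{thm:exp}, we resum an inclusion--exclusion expansion over Hamiltonian terms by a partition scheme in the spirit of Penrose \cite{Penrose67}.
Well-separated terms contribute independent small factors.
This principle comes from McDonough--Yin--Lucas--Zhang \cite{MYLZ25} and is also the basis of \cite[Section~3]{Teufel26}.

Earlier bounds with polynomial support-size weights use the decomposition into neighborhoods of Nachtergaele--Sims--Young \cite{NSY19} and need a Hamiltonian that decays faster than \(\Psi\).
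The construction of Teufel--Wessel \cite{TW25} applies for \(p<a-2\nu-1\), and \cite[Corollary~5.5]{Teufel26} applies for \(p<a-\nu\).
Szczepanek \cite{Szczepanek26} preserves polynomial decay at short times, for translation-invariant spin interactions with a bounded number of sites per term.
The exponent of \(r(t)\) is the known light-cone exponent for pair interactions decaying with power \(a+\nu\); see Chen--Lucas \cite{CL19}, Kuwahara--Saito \cite{KS20}, and Tran et al.\ \cite{TranLR21,TranST21}.
These commutator bounds do not cover our geometry, and the one in \cite{TranLR21} loses an arbitrarily small power.
We therefore prove the version that we need.

\subsection*{Applications and further consequences}

Since \eqref{eq:intro} loses only finitely many moments, the interactions with spatial exponent \(a\) and all moments are preserved by the dynamics that they generate.
They are also preserved by integration against quasi-adiabatic filters.
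A spectral-flow generator is thus again an admissible Hamiltonian, and evolution and filtering can be iterated at a fixed spatial exponent; see Corollary~\ref{cor:closed}.

Section~\ref{sec:results} contains the definitions and results.
Section~\ref{sec:finite} treats finite-range dynamics and fixes the length scales.
Sections~\ref{sec:exp} and~\ref{sec:pol} prove the two propagation theorems and are independent of each other.
The lower bounds are proved in Appendix~\ref{app:opt}.

\section{Setting and main results}
\label{sec:results}

\subsection{Setting and assumptions}

Our only geometric assumption is that the closed balls of the countable metric space \((\Gamma,d)\) satisfy
\begin{equation}
 |\ball_\rho(x)|\le C_\Gamma(1+\rho)^\nu,\qquad x\in\Gamma,\quad\rho\ge0,
 \label{eq:vol}
\end{equation}
for some \(\nu>0\).
We fix \(a>\nu\).
The letters \(X,Y,Z\) denote nonempty finite sets, and \(X^{(\rho)}:=\bigcup_{x\in X}\ball_\rho(x)\).

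Each site carries finitely many fermionic modes, and no constant below depends on their number.
We write \(\A\) for the CAR algebra, \(\tr\) for its tracial state, and \(\F_X\) for the tracial conditional expectation onto the local algebra \(\A_X\).
For an even local \(A\), the operator \(\F_X(A)\) is an average of conjugates of \(A\) by local unitaries supported outside \(X\) \cite[Section~4]{NSY18}.
Hence
\begin{equation}
 \|A-\F_X(A)\|\le\sup\bigl\{\|[A,B]\|\,\big|\,B\in\A_Y,\ \|B\|\le1,\ Y\cap X=\varnothing\bigr\}.
 \label{eq:ce}
\end{equation}

A \emph{Hamiltonian path} \((\Phi_u)_{u\in I}\) on an interval \(I\) consists of interactions with self-adjoint terms, each continuous in \(u\).
A local Hamiltonian \(H_u\) with propagator \(U(t,s)\) generates the dynamics \(\tau^H_{s,t}(A)=U(t,s)^*AU(t,s)\).
Duhamel's formula reads
\begin{equation}
 \tau^{H+V}_{s,t}(A)=\tau^H_{s,t}(A)+\I\int_s^t\tau^{H+V}_{s,u}\bigl([V_u,\tau^H_{u,t}(A)]\bigr)\,\dd u.
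 \label{eq:duhamel}
\end{equation}
If \(\sup_u\|\Phi_u\|_{a;0}<\infty\), the dynamics of the finite-volume restrictions converge on each observable, locally uniformly in time, to a cocycle \(\tau_{s,t}\).
The same type of convergence holds for paths with a common bound whose terms converge locally uniformly in time.
Both facts are contained in \cite[Proposition~2.4]{Teufel26}.

\subsection{Lossless evolution of interactions}

The following definition collects the properties of the maps in \cite{Teufel26} that do not refer to cells.

\begin{definition}[Local decompositions]
A \emph{local decomposition} of \(\tau\) is a family of linear, adjoint-preserving maps \(\cT_{s,t;X}(Y):\A_X^+\to\A_Y^+\), \(X\subseteq Y\), which are continuous in \((s,t)\) and satisfy
\[
 \tau_{s,t}(A)=\sum_{Y\supseteq X}\cT_{s,t;X}(Y)A,\qquad A\in\A_X^+,
\]
with absolute convergence.
For an interaction \(\Psi\), put
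\[
 (\cT_{s,t}\Psi)(Y):=\sum_{X\subseteq Y}\cT_{s,t;X}(Y)\Psi(X),
 \qquad
 |\cT_{s,t}\Psi|(Y):=\sum_{X\subseteq Y}\|\cT_{s,t;X}(Y)\Psi(X)\|.
\]
An interaction \(\Xi\) with \(\|\Xi\|_{0;0}<\infty\) \emph{represents} \(\tau_{s,t}(\Psi)\) if \(\sum_Y[\Xi(Y),B]=\sum_X[\tau_{s,t}(\Psi(X)),B]\) for every local \(B\).
\end{definition}

The norms of the scalar family \(|\cT_{s,t}\Psi|\) dominate those of \(\cT_{s,t}\Psi\).
If \(\absn{\cT_{s,t}\Psi}_{0;0}<\infty\), the double sum of commutators with a local \(B\) converges absolutely, and therefore \(\cT_{s,t}\Psi\) represents \(\tau_{s,t}(\Psi)\).

\begin{theorem}[Polynomial support-size weights]
\label{thm:pol}
Assume \eqref{eq:vol}, and let \(\Phi\) be a Hamiltonian path with \(\sup_u\|\Phi_u\|_{a;\beta}\le L\).
There is one local decomposition \(\cT\) with the following property.
Let \(k\ge0\) and \(h>\beta(k+1)\), and suppose that \(\sup_u\|\Phi_u\|_{a;h}\le L'\).
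Then, for all \(0\le p\le a\) and \(s,t\in I\), and with \(r=r(t-s)\),
\begin{align}
 \absn{\cT_{s,t}\Psi}_{p;k}&\le C\,r^{(k+1)\nu+p}\,\|\Psi\|_{p;h-1},
 \label{eq:main}\\
 \sum_{Y\supseteq X}|Y|^k(1+\diam Y)^p\|\cT_{s,t;X}(Y)\|&\le C\,r^{k\nu}|X|^{\beta k}(r+\diam X)^p.
 \label{eq:main-single}
\end{align}
The constant depends only on \(a,\nu,C_\Gamma,L,L',k,h\).
\end{theorem}
\proofpointer{Section~\ref{sec:pol}}

\begin{theorem}[Exponential support-size weights]
\label{thm:exp}
Assume \eqref{eq:vol}, let \(\kappa>0\), and let \(\Phi\) be a Hamiltonian path with \(\sup_u\|\Phi_u\|^\#_{a;\kappa}\le L\).
There are a local decomposition \(\cT\) and constants \(c,C>0\), depending only on \(a,\nu,C_\Gamma,L,\kappa\), such that for all \(0\le p\le a\) and \(s,t\in I\), and with \(r=r(t-s)\),
\begin{align}
 \absn{\cT_{s,t}\Psi}^\#_{p;cr^{-\nu}}&\le C\,r^{\nu+p}\,\|\Psi\|^\#_{p;\kappa},
 \label{eq:main-exp}\\
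 \sum_{Y\supseteq X}\E^{c|Y|/r^\nu}(1+\diam Y)^p\|\cT_{s,t;X}(Y)\|&\le C\,\E^{\kappa|X|}(r+\diam X)^p.
 \label{eq:main-exp-single}
\end{align}
\end{theorem}
\proofpointer{Section~\ref{sec:exp}}

In the next theorem, a \emph{two-site path} is a smooth Hamiltonian path whose terms involve at most two sites and whose \(\|\cdot\|_{a;0}\)-norm is bounded by a constant depending only on \(a,\nu\).
Such paths satisfy the hypotheses of both theorems above, uniformly.

\begin{theorem}[Optimality]
\label{thm:opt}
Let \(\Gamma=\Z^\nu\), \(a>\nu\), \(0\le p\le a\), and \(k\ge0\).
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Time growth.}
There is \(c>0\) such that, for each \(t\ge1\), one can find a two-site path and an onsite interaction \(\Psi\) with \(\|\Psi\|_{0;0}=1\) for which every \(\Xi\) representing \(\tau_{0,t}(\Psi)\) satisfies
\[
 \|\Xi\|_{p;k}\ge c\,t^{((k+1)\nu+p)\max\{1,1/(a-\nu)\}}.
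\]
\item \emph{Moments of the input.}
Let \(1\le h<\beta(k+1)\).
The infimum of \(\|\Xi\|_{p;k}\) over all \(\Xi\) representing \(\tau_{0,1}(\Psi)\) is unbounded as \(\Phi\) ranges over two-site paths and \(\Psi\) over interactions with \(\|\Psi\|_{p;h-1}\le1\).
\item \emph{Moments of the Hamiltonian.}
Let \(0\le h<\beta(k+1)\) and \(p=a\).
The same infimum is unbounded along a sequence of paths that is bounded in \(\|\cdot\|_{a;h}\), for onsite interactions with \(\|\Psi\|_{0;0}=1\).
\item \emph{The borderline.}
For \(p=k=0\) and \(h=\beta\), no choice of local decompositions satisfies \eqref{eq:main} with a constant that is uniform over two-site paths and numbers of modes.
\end{enumerate}
\end{theorem}
\proofpointer{Appendix~\ref{app:opt}}

For \(a\ne\nu+1\), part~(i) also shows that the rate \(cr^{-\nu}\) in \eqref{eq:main-exp} has the best possible order.
Indeed, the same bound with a rate \(\mu\) implies \(\|\cT_{s,t}\Psi\|_{p;1}\le C\mu^{-1}r^{\nu+p}\|\Psi\|^\#_{p;\kappa}\).

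\subsection{Filtering within a fixed class}

Let \(\cP_p\) be the space of interactions for which \(\|\cdot\|_{p;k}\) is finite for every \(k\).
A family is bounded in \(\cP_p\) if it is bounded in each of these norms.

\begin{corollary}
\label{cor:closed}
Assume \eqref{eq:vol}, and let \(0\le p\le a\).
If a Hamiltonian path is bounded in \(\cP_a\), the maps \(\cT_{s,t}\) of Theorem~\ref{thm:pol} send \(\cP_p\) continuously to itself.

Let \((\Phi_\lambda)\) and \((\Psi_\lambda)\) be Hamiltonian paths bounded in \(\cP_a\), and let \(W\in L^1(\R)\) be real with finite absolute moments of all orders.
The decompositions \(\cT^\lambda\) of the autonomous dynamics of \(\Phi_\lambda\) can be chosen so that
\[
 \eta_\lambda(Y):=\int_\R W(t)\,(\cT^\lambda_{0,t}\Psi_\lambda)(Y)\,\dd t
\]
is again a Hamiltonian path bounded in \(\cP_a\).
\end{corollary}
\proofpointer{Subsection~\ref{subsec:conclusion}}

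With \(\Psi_\lambda=\partial_\lambda\Phi_\lambda\) and the filter of \cite{BMNS12}, the path \(\eta\) generates the spectral flow.
Theorem~\ref{thm:pol} thus applies to this flow with the original exponent \(a\).

\begin{remark}[Spin systems]
All proofs apply to finite-dimensional spins.
One omits the parity conditions, uses normalized partial traces, and replaces the fermionic swap in Section~\ref{sec:pol} by the exchange of tensor factors.
\end{remark}

\section{Commutator bounds for finite-range dynamics}
\label{sec:finite}

We first bound the propagation velocity of the terms up to a given range.
Constants \(C\) in this section depend only on \(a,\nu,C_\Gamma,L\).
Fix \(K\ge3(\nu+1)\) with \(8K^{\nu+1}\le2^K\), and put \(\ell_j:=K^j\).

\subsection{Induction over the range}

As in \cite{KS20,TranLR21}, we add the terms one length scale at a time.
The prefactor in the next estimate depends on the radius of the support only through \(\rho/\ell_j\), which prevents logarithms from accumulating.

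\begin{proposition}
\label{prop:lr}
There are numbers \(0<v_0\le v_1\le\cdots\) with
\begin{equation}
 v_j\le C\ell_j^{\nu+1-a}\ \ (a<\nu+1),\qquad
 v_j\le C(1+j)^{\nu+2}\ \ (a=\nu+1),\qquad
 v_j\le C\ \ (a>\nu+1),
 \label{eq:velocity}
\end{equation}
such that the following holds.
Suppose that \(\sup_u\|\Phi_u\|_{a;0}\le L\) and that all terms have diameter at most \(\ell_j\).
Then, for \(A\in\A^+_{\ball_\rho(x)}\) and \(B\in\A_Y\),
\begin{equation}
 \|[\tau_{s,t}(A),B]\|\le8\|A\|\|B\|\Bigl(1+\frac\rho{\ell_j}\Bigr)^{\nu+1}
 \exp\Bigl(\frac{\rho+v_j|t-s|-\dist(x,Y)}{\ell_j}\Bigr).
 \label{eq:lr}
\end{equation}
\end{proposition}

\begin{proof}
By finite-volume approximation and time reflection, we may assume that \(\Phi\) has finitely many terms and that \(s\le t\).
Let \(\|B\|=1\), and put \(m:=\nu+1\), \(\ell:=\ell_j\), and \(v:=v_{j-1}\).
Write the Hamiltonian as \(H+V\), where \(H\) contains the terms of diameter at most \(\ell/K\).
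By induction, \(\tau^H\) satisfies \eqref{eq:lr} with length \(\ell/K\) and velocity \(v\).
For \(j=0\), we take \(H=0\) and \(v=0\), and this hypothesis is trivially true.
In both cases, the norms of the terms of \(V\) containing a given site add up to at most \(C\ell^{-a}\).

Put \(B(u):=\tau_{u,s}(B)\) and \(w(\rho):=(1+\rho/\ell)^m\E^{\rho/\ell}\).
Let \(f(u)\) be the smallest number such that
\begin{equation}
 \|[A,B(u)]\|\le f(u)\,\|A\|\,w(\rho)\,\E^{-\dist(x,Y)/\ell}
 \quad\text{for all }x,\ \rho\ge0,\ A\in\A^+_{\ball_\rho(x)}.
 \label{eq:f}
\end{equation}
The function \(f\) is bounded because all \(B(u)\) are supported in one finite set.
We have to prove \(f(t)\le8\E^{v_j(t-s)/\ell}\).

\smallskip\noindent\emph{Splitting the new terms.}
Fix \(x,\rho,A\) as in \eqref{eq:f}, with \(\|A\|=1\).
For \(s\le u\le t\), put
\[
 A(u):=\tau^H_{u,t}(A),\quad q:=\rho+v(t-u),\quad P:=1+q/\ell,\quad
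 \rho_n:=q+\ell(n+1+\log P).
\]
Then \(1+\rho_n/\ell\le(n+2)P\).
Decompose \(A(u)=\sum_{n\ge0}A_n\), where \(A_0+\dots+A_n=\F_{\ball_{\rho_n}(x)}A(u)\).
The induction hypothesis and \eqref{eq:ce} give
\[
 \|A_n\|\le8(KP)^m\E^{-K(\rho_{n-1}-q)/\ell}\le C\E^{-Kn}P^{m-K},\qquad n\ge1.
\]
Let \(V'_u\) be the sum of the terms of \(V_u\) that meet \(\ball_{\rho_0}(x)\), and put \(V'':=V-V'\).
By the Jacobi identity, \(F(u):=[A(u),B(u)]\) satisfies
\[
 \partial_uF=-\I[H+V'',F]-\I[A(u),[V',B(u)]]+\I[[V'',A(u)],B(u)].
\]
The first term generates isometries, so
\begin{equation}
 \|[A,B(t)]\|\le\|F(s)\|+\int_s^t\Bigl(2\|[V',B(u)]\|+\|[[V'',A(u)],B(u)]\|\Bigr)\dd u.
 \label{eq:jacobi}
\end{equation}

\smallskip\noindent\emph{The three contributions.}
Put \(E:=\E^{-\dist(x,Y)/\ell}\).
The induction hypothesis, the inequality \(\min\{2,y\}\le2y^{1/K}\), and \(8K^m\le2^K\) give
\[
 \|F(s)\|\le4w(\rho)\E^{v(t-s)/\ell}E.
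\]
Every term of \(V'\) lies in a ball of radius \(\ell\) whose center belongs to \(\ball_{\rho_0}(x)\).
Thus \eqref{eq:f} and \eqref{eq:vol} imply
\[
 \|[V',B(u)]\|\le C\ell^{-a}(\ell P)^\nu\E^{\rho_0/\ell}f(u)E
 \le C\ell^{\nu-a}P^m\E^{q/\ell}f(u)E.
\]
Next, \([V'',A_0]=0\).
For \(n\ge1\), the operator \([V'',A_n]\) is supported in \(\ball_{\rho_{n+1}}(x)\) and has norm at most \(C\ell^{\nu-a}((n+2)P)^\nu\|A_n\|\).
Since \(w(\rho_{n+1})\le((n+3)P)^m\E^{n+2}P\E^{q/\ell}\), \eqref{eq:f} yields
\[
 \|[[V'',A(u)],B(u)]\|\le C\ell^{\nu-a}P^{3m-K}\E^{q/\ell}f(u)E\sum_{n\ge1}(n+3)^{2m}\E^{-(K-1)n}.
\]
Now use \(K\ge3m\) and \(P^m\E^{q/\ell}\le w(\rho)\,w(v(t-u))\).
Taking the supremum over \(x,\rho,A\) in \eqref{eq:jacobi}, we obtain
\begin{equation}
 f(t)\le4\E^{v(t-s)/\ell}+C\ell^{\nu-a}\int_s^tw(v(t-u))f(u)\,\dd u.
 \label{eq:volterra}
\end{equation}

\smallskip\noindent\emph{Choice of the velocities.}
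Define \(v_j:=C_1\bigl(\sum_{i=0}^j\ell_i^{(m-a)/(m+1)}\bigr)^{m+1}\), which satisfies \eqref{eq:velocity}.
The inequality \(y^{m+1}-(y-b)^{m+1}\ge by^m\) for \(0\le b\le y\) gives \((v_j-v)^{m+1}\ge C_1\ell^{m-a}v_j^m\).
Therefore
\[
 \ell^{\nu-a}\int_0^\infty w(vu)\E^{-v_ju/\ell}\,\dd u
 \le\frac{C\ell^{m-a}v_j^m}{(v_j-v)^{m+1}}\le\frac C{C_1}.
\]
For \(C_1\) large, independently of \(j\), \eqref{eq:volterra} shows that \(M:=\sup_{t\ge s}\E^{-v_j(t-s)/\ell}f(t)\) satisfies \(M\le4+M/2\).
Hence \(M\le8\).
\end{proof}

\subsection{The choice of scales}
\label{subsec:scales}

Fix a time horizon \(T\ge1\) and a large constant \(C_*\).
Let \(R\) be the smallest \(\ell_j\) with \(\ell_j\ge C_*r(T)\).
If \(a<\nu+1\), define \(j_*\) by \(\ell_{j_*}=R\).
Otherwise, let \(\ell_{j_*}\) be the largest \(\ell_j\) not exceeding \(R/\log R\).
By \eqref{eq:beta-r} and \eqref{eq:velocity}, both \(\sup_{\ell_j\ge R}v_jT/\ell_j\) and
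\[
 \delta:=TR^\nu\ell_{j_*}^{-a}
\]
tend to zero as \(C_*\to\infty\), uniformly in \(T\).
At \(a=\nu+1\), this follows from \(\log(\E yr(T))\le C\log(\E y)\log(\E+T)\) for \(y\ge1\).
We may thus assume
\begin{equation}
 v_jT\le\ell_j\quad\text{whenever }\ell_j\ge R,
 \qquad TR^{\nu-a}\le\delta\le1.
 \label{eq:scales}
\end{equation}
In the next two sections, the constants in estimates involving \(R\) do not depend on \(T\) or \(C_*\).
We fix \(C_*\) when we need \(\delta\) to be small.

It suffices to prove both propagation theorems for \(|t-s|\le T\), with \(R\) in place of \(r\).
Indeed, as in \cite{Teufel26}, choose a continuous partition of unity \((\chi_i)_{i\ge0}\) on \(\R\) such that \(|u|\le2^i\le4(1+|u|)\) on the support of \(\chi_i\).
Multiply the decomposition for \(T=2^i\) by \(\chi_i(t-s)\) and sum over \(i\).
For every contributing horizon, \(R\) is at most a fixed multiple of \(r(t-s)\), so the triangle inequality gives the stated bounds.

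\section{Propagation with exponential support-size weights}
\label{sec:exp}

We assume the hypotheses of Theorem~\ref{thm:exp}.
Fix \(X\), \(A\in\A_X^+\), and times with \(|t-s|\le T\).
Let \(J\) be the interval between them, and put \(\bar\Phi(Z):=\int_J\|\Phi_u(Z)\|\,\dd u\).
For a finite family \(\cD\) of sets, let \(\tau^\cD\) be the dynamics of \(H_\cD:=\sum_{Z\in\cD}\Phi(Z)\).

\subsection{Selecting separated terms}

Call \(Z\) \emph{short} if \(\diam Z\le\ell_{j_*}\), and \emph{long} otherwise.
We divide the short sets into classes.
If \(a<\nu+1\), the class of \(Z\) is the smallest \(j\ge0\) with \(\diam Z\le\ell_j\), and we put \(\theta_j:=(R/\ell_j)^a\).
If \(a\ge\nu+1\), all short sets have class \(j_*\), and \(\theta_{j_*}:=R^a\).
In both cases,
\begin{equation}
 \sup_x\sum_{\substack{Z\ni x\text{ short}\\ \text{class at least }j}}\E^{\kappa|Z|}\bar\Phi(Z)
 \le CT\theta_jR^{-a}\le C\delta\theta_jR^{-\nu}.
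 \label{eq:class}
\end{equation}
With all indices running over the classes, define
\[
 b_j:=v_jT+\ell_j(K+4\log\theta_j),\quad
 q_j:=\ell_j+\sum_{i\le j}b_i,\quad
 R_j:=3\sum_{i\ge j}q_i,\quad
 D:=\ell_{j_*}+\max_jR_j.
\]
Then \(D\le CR\).
For \(a<\nu+1\), this holds because \eqref{eq:velocity} and \eqref{eq:scales} give \(b_j\le CR(\ell_j/R)^{\nu+1-a}\), so that the sums are geometric.
For \(a\ge\nu+1\), there is one class and \(b_{j_*}\le CR\).

Fix a total order \(\prec\) of the finite sets in which the long sets come first and the short sets follow by decreasing class.
From a finite family \(\cD\), select a subfamily by inspecting its members in this order.
Every long set is selected.
A short set of class \(j\) is selected if its distance from \(X\) and from all sets selected earlier exceeds \(R_j\).

Let \(\sigma\) be a possible outcome.
Let \(F(\sigma)\) consist of all short sets \(Z\), of any class \(j\), whose distance from \(X\cup\bigcup_{Z'\in\sigma,\,Z'\prec Z}Z'\) is at most \(R_j\).
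This family is finite and disjoint from \(\sigma\).
Induction along the order shows that \(\cD\) has outcome \(\sigma\) exactly when \(\sigma\subseteq\cD\subseteq\sigma\cup F(\sigma)\).
Summing the coefficients \(\sum_{\cD'\subseteq\cD}(-1)^{|\cD\setminus\cD'|}\tau^{\cD'}_{s,t}(A)\) over these \(\cD\) gives
\begin{equation}
 A_\sigma:=\sum_{\sigma'\subseteq\sigma}(-1)^{|\sigma\setminus\sigma'|}\tau^{F(\sigma)\cup\sigma'}_{s,t}(A)\in\A^+_{Y_\sigma},
 \qquad Y_\sigma:=\Bigl(X\cup\bigcup_{Z\in\sigma}Z\Bigr)^{(D)}.
 \label{eq:Asigma}
\end{equation}
If \(\Phi\) has finitely many terms, M\"obius inversion therefore yields \(\tau_{s,t}(A)=\sum_\sigma A_\sigma\).

Join two sets by an edge if their distance is at most \(2D\).
We say that \(\sigma\) is \emph{attached} to \(X\) if its members, together with a further vertex \(X\), form a connected graph.

\begin{lemma}
\label{lem:product}
If \(\sigma\) is not attached to \(X\), then \(A_\sigma=0\).
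In general, \(\|A_\sigma\|\le\|A\|\prod_{Z\in\sigma}\zeta(Z)\), where \(\zeta(Z):=2\bar\Phi(Z)\) for long \(Z\) and \(\zeta(Z):=C\theta_j^{-2}\bar\Phi(Z)\) for short \(Z\) of class \(j\).
\end{lemma}

\begin{proof}
Write \(F:=F(\sigma)\).
Suppose that the members of \(\sigma\) outside the component of \(X\) form a nonempty family \(\sigma_1\).
The \(D\)-neighborhoods of this component and of \(\sigma_1\) are disjoint, and every set in \(F\cup\sigma\) lies in one of them.
The evolutions in \eqref{eq:Asigma} then do not depend on \(\sigma'\cap\sigma_1\), and the sum vanishes.

For the norm bound, we replace each short term in \(\sigma\) by a weaker operator that has the same effect on \(A\).

\smallskip\noindent\emph{Balls around the short terms.}
For a short \(Z\in\sigma\) of class \(j\), choose \(z\in Z\) and put \(B_Z:=\ball_{q_j}(z)\).
The distance from \(Z\) to \(X\) and to the other members of \(\sigma\) exceeds \(3q_{j_*}\).
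Hence \(B_Z\) meets none of these sets.
Two such balls have distance greater than \(\ell_{j_*}\), so no member of \(F\) meets both.

Moreover, every \(Z'\in F\) that meets \(B_Z\) has class at most \(j\).
Indeed, if \(Z'\) has class \(i>j\), it is within distance \(R_i\) of \(X\) or of a member of \(\sigma\) preceding \(Z\).
This gives \(\dist(z,Z')>R_j-R_i-\ell_i\ge q_j\), since \(q_{i-1}\ge\ell_i\).

\smallskip\noindent\emph{Replacing a short term.}
For \(i\le j\), put \(q_{j,i}:=\ell_j+b_i+\dots+b_j\).
Let \(F_Z\) consist of the members of \(F\) that have some class \(i\le j\) and are contained in \(\ball_{q_{j,i}}(z)\).
Let \(U_1(u)\) and \(U_0(u)\) be the propagators of \(H_{F_Z}+\Phi(Z)\) and \(H_{F_Z}\) with initial time \(s\), and define
\[
 V_Z:=U_1U_0^*\in\A^+_{B_Z},
 \qquad
 \Xi_Z:=\sum_{\substack{Z'\in F\setminus F_Z\\Z'\cap B_Z\ne\varnothing}}\bigl(V_Z^*\Phi(Z')V_Z-\Phi(Z')\bigr).
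\]
For long \(Z\), put \(\Xi_Z:=\Phi(Z)\).

Given \(\sigma'\subseteq\sigma\), let \(V\) be the product of the commuting unitaries \(V_Z\) over the short \(Z\in\sigma'\).
Let \(U\) be the propagator of \(H_{F\cup\sigma'}\).
We have
\[
 \I(\partial_uV_Z^*)V_Z=H_{F_Z}-V_Z^*(H_{F_Z}+\Phi(Z))V_Z.
\]
Together with the separation properties above, this shows that \(V^*U\) is the propagator of \(H_F+\sum_{Z\in\sigma'}\Xi_Z\).
Since \(V\) commutes with \(A\), the propagators \(U\) and \(V^*U\) evolve \(A\) in the same way.
Consequently,
\[
 A_\sigma=\int_{[0,1]^\sigma}\Bigl(\prod_{Z\in\sigma}\partial_{\lambda_Z}\Bigr)
 \tau_{s,t}^{H_F+\sum_Z\lambda_Z\Xi_Z}(A)\,\dd\lambda.
\]
By iterating \eqref{eq:duhamel}, the integrand becomes an integral over \(J^\sigma\) of nested commutators containing each evolved \(\Xi_Z\) once.
Its norm is at most \(\|A\|\prod_{Z\in\sigma}2\int_J\|\Xi_Z(u)\|\,\dd u\).

\smallskip\noindent\emph{The norm of the replacement.}
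Consider a set \(Z'\) in the sum defining \(\Xi_Z\), and let \(i\le j\) be its class.
By \eqref{eq:duhamel}, the corresponding summand at time \(u\) has norm at most
\begin{equation}
 \int_J\bigl\|[\Phi_w(Z),\tau^{F_Z}_{w,u}(\Phi_u(Z'))]\bigr\|\,\dd w.
 \label{eq:flux}
\end{equation}
The set \(Z'\) contains a point \(z'\) outside \(\ball_{q_{j,i}}(z)\).
The ball \(Y:=\ball_{q_{j,i}-b_i}(z)\) contains \(Z\) and all members of \(F_Z\) of class greater than \(i\), and \(\dist(z',Y)\ge b_i\).
Let \(\tau'\) be generated by the other members of \(F_Z\).
Proposition~\ref{prop:lr}, with center \(z'\) and \(\rho=\ell_i\), gives
\[
 \|[B,\tau'_{w,u}(\Phi_u(Z'))]\|\le C\theta_i^{-4}\|B\|\|\Phi_u(Z')\|,\qquad B\in\A_Y,\quad w\in J.
\]
We apply this bound to \(B=\Phi_w(Z)\).
We also use it in \eqref{eq:duhamel} to compare \(\tau'\) with \(\tau^{F_Z}\).
By \eqref{eq:class} and \(|B_Z|\le CR^\nu\), the terms omitted from \(\tau'\) have total integrated norm at most \(C\theta_i\).
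Thus \eqref{eq:flux} is at most \(C\theta_i^{-3}\bar\Phi(Z)\|\Phi_u(Z')\|\).
Integrating over \(u\) and summing over \(Z'\) with \eqref{eq:class} gives
\[
 \int_J\|\Xi_Z(u)\|\,\dd u\le C\bar\Phi(Z)\sum_{i\le j}\theta_i^{-2}\le C\theta_j^{-2}\bar\Phi(Z).\qedhere
\]
\end{proof}

\subsection{Summing the expansion}

We use a standard tree bound from the theory of cluster expansions; compare \cite{KP86}.
Let \(z\ge0\) be a function on a countable collection of labelled finite sets, and let \(\mu>0\).
Then
\begin{equation}
 \sup_y\sum_{\dist(y,Z)\le2D}z(Z)\E^{\mu|Z|}\le\mu
 \quad\Longrightarrow\quad
 \sum_{\sigma\text{ attached to }X}\ \prod_{Z\in\sigma}z(Z)\le\E^{\mu|X|}.
 \label{eq:tree}
\end{equation}
To see this, let \(S_n(X)\) be the sum over families whose members have graph distance at most \(n\) from \(X\), so that \(S_0=1\).
Splitting a breadth-first spanning tree at its root gives \(S_{n+1}(X)\le\prod_{\dist(X,Z)\le2D}(1+z(Z)S_n(Z))\).
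Induction on \(n\) proves \eqref{eq:tree}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Define \(\cT_{s,t;X}(Y)A:=\sum_{\sigma:\,Y_\sigma=Y}A_\sigma\).
This is a finite sum of finite-volume evolutions.
It is therefore linear, adjoint-preserving, and continuous in \((s,t)\).

Put \(z(Z):=\zeta(Z)\E^{\kappa|Z|/2}\bigl(1+(\diam Z+2D)/R\bigr)^a\).
For long sets, the last factor is at most \(C(\diam Z/\ell_{j_*})^a\).
For short sets it is bounded, and we use \eqref{eq:class} and \(\sum_j\theta_j^{-1}\le C\).
It follows that
\[
 \sup_y\sum_{\dist(y,Z)\le2D}z(Z)\E^{\kappa|Z|/2}\le C\delta.
\]
We fix \(C_*\) so that the right side is at most \(\kappa/4\).

If \(\sigma\) is attached to \(X\), then
\[
 |Y_\sigma|\le CR^\nu\Bigl(|X|+\sum_{Z\in\sigma}|Z|\Bigr),
 \qquad
 \diam Y_\sigma\le2D+\diam X+\sum_{Z\in\sigma}(\diam Z+2D).
\]
For \(c\) a small multiple of \(\kappa\), Lemma~\ref{lem:product} therefore gives
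\begin{equation}
 \E^{c|Y_\sigma|/R^\nu}(1+\diam Y_\sigma)^p\|A_\sigma\|
 \le C(R+\diam X)^p\,\E^{\kappa|X|/2}\|A\|\prod_{Z\in\sigma}z(Z).
 \label{eq:weighted}
\end{equation}
Now \eqref{eq:tree} with \(\mu=\kappa/2\) proves \eqref{eq:main-exp-single}.
The same majorant applies to every finite-volume restriction of \(\Phi\), and \(A_\sigma\) is unchanged once the volume contains \(Y_\sigma\).
Dominated convergence gives \(\tau_{s,t}(A)=\sum_\sigma A_\sigma\) in infinite volume.

For \eqref{eq:main-exp}, add a second labelled copy of each set \(X\), with weight
\[
 z'(X):=\frac{\kappa\,\E^{\kappa|X|/2}(1+\diam X)^p\|\Psi(X)\|}{4C_\Gamma(1+2D)^\nu\|\Psi\|^\#_{p;\kappa}}.
\]
The enlarged collection satisfies the hypothesis of \eqref{eq:tree} with \(\mu=\kappa/2\).
If \(\sigma\) is attached to \(X\) and \(y\in Y_\sigma\), then \(\sigma\) together with the copy of \(X\) is attached to \(\{y\}\).
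The sum of \(z'(X)\prod_{Z\in\sigma}z(Z)\) over these pairs is thus at most \(\E^{\kappa/2}\).
Inserting this bound into \eqref{eq:weighted} proves \eqref{eq:main-exp}.
\end{proof}

\section{Propagation with polynomial support-size weights}
\label{sec:pol}

The preceding expansion costs a factor exponential in \(|X|\), which polynomial moments cannot absorb.
We now assume only \(\sup_u\|\Phi_u\|_{a;\beta}\le L\).
Subsection~\ref{subsec:ext} obtains decompositions for arbitrary supports from decompositions for balls.
Subsection~\ref{subsec:fixed} obtains decompositions for balls from those for the supports of Hamiltonian terms.
The two steps together define a contraction.

\subsection{Auxiliary modes and weights}

Let \(\widehat\A\) be the CAR algebra in which each mode \(\psi_{x,i}\) has a copy \(\psi'_{x,i}\) at the same site.
Write \(A'\) for the copy of \(A\in\A\).
Let \(\PP:\widehat\A\to\A\) be the tracial conditional expectation, which maps \(\widehat\A^+_Y\) onto \(\A^+_Y\).
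The path \(\Phi\) generates a dynamics on \(\widehat\A\), again denoted by \(\tau\), that fixes the copies.
Proposition~\ref{prop:lr} holds in \(\widehat\A\) with the same constants.

The even self-adjoint unitary
\[
 S_x:=\prod_i\bigl(1-(\psi_{x,i}-\psi'_{x,i})^*(\psi_{x,i}-\psi'_{x,i})\bigr)
\]
exchanges the modes at \(x\) with their copies.
Thus \(A\in\A_X\) is the conjugate of \(A'\) by \(\prod_{x\in X}S_x\).
The \(S_x\) commute and satisfy \(\E^{\I\pi S_x/2}=\I S_x\).
Applying \(\tau_{s,t}\) gives
\begin{equation}
 \tau_{s,t}(A)=\E^{\I G_X}A'\E^{-\I G_X},
 \qquad G_X:=\frac\pi2\sum_{x\in X}\tau_{s,t}(S_x).
 \label{eq:swap}
\end{equation}

In this section, \(\rho\) and \(\rho'\) run over the scales \(\ell_j\ge R\).
A \emph{ball family} \(\cB\) consists of linear, adjoint-preserving maps \(\cB_{x,\rho}(Y):\widehat\A^+_{\ball_\rho(x)}\to\widehat\A^+_Y\) that vanish unless \(Y\supseteq\ball_\rho(x)\).
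For \(m\ge0\), define the weights
\[
 w^m_\rho(Y):=\Bigl(1+\frac{\diam Y}\rho\Bigr)^a\Bigl(1+\frac{|Y|}{\rho^\nu}\Bigr)^m,
 \quad
 w^m_X(Y):=\Bigl(1+\frac{\diam Y}{R+\diam X}\Bigr)^a\Bigl(1+\frac{|Y|}{R^\nu|X|^\beta}\Bigr)^m.
\]
We measure a ball family by the sum over all outputs for one center,
\[
 M_m(\cB):=\sup_{x,\rho}\sum_Yw^m_\rho(Y)\|\cB_{x,\rho}(Y)\|,
\]
and by the sum over all centers for one output site,
\[
 c_\rho(x,y):=\sum_{Y\ni y}w^k_\rho(Y)\|\cB_{x,\rho}(Y)\|,
 \qquad
 \widetilde M_k(\cB):=\sup_{y,\rho}\rho^{-\nu}\sum_xc_\rho(x,y).
\]
Its error is \(e_{s,t}(\cB):=\sup_{x,\rho}\|\sum_Y\cB_{x,\rho}(Y)-\tau_{s,t}\|\), with the operator norm taken on \(\widehat\A^+_{\ball_\rho(x)}\).

\subsection{From balls to arbitrary supports}
\label{subsec:ext}

\begin{lemma}
\label{lem:ext}
Fix \(M_*\ge1\).
To each ball family with \(M_0(\cB)\le M_*\), one can assign linear, adjoint-preserving maps \(\cE_X(Y):\A_X^+\to\A_Y^+\), \(Y\supseteq X\), each a continuous function of finitely many coefficients of \(\cB\).
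They satisfy the following bounds, with constants that may depend on \(M_*\).
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \(\|\sum_Y\cE_X(Y)-\tau_{s,t}\|\le\pi|X|\,e_{s,t}(\cB)\) on \(\A_X^+\).
\item \(\sum_Yw^m_X(Y)\|\cE_X(Y)\|\le C_m(1+M_m(\cB))\) for \(m=0\) and for \(m\ge1\).
\item If \(\cE'\) is assigned to \(\cB'\), then \(\sum_Yw^0_X(Y)\|\cE_X(Y)-\cE'_X(Y)\|\le C|X|^\beta M_0(\cB-\cB')\).
\item Let \(k\ge0\), \(\varepsilon>0\), and \(M_{k+1}(\cB)\le M'\).
There is a function \(g\ge0\), independent of \(X\), such that, with \(C\) depending also on \(k,\varepsilon,M'\),
\[
 \sum_{Y\ni y}w^k_X(Y)\|\cE_X(Y)\|\le C|X|^{\beta-1+\varepsilon}\sum_{x\in X}g(x,y),
 \qquad
 \sum_{x\in\Gamma}g(x,y)\le CR^\nu\bigl(1+\widetilde M_k(\cB)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(N:=|X|\) and \(M_m:=M_m(\cB)\).
With \(\nu':=\nu+\varepsilon(2a+\nu)\), put
\[
 g(x,y):=\bigl(1+d(x,y)/R\bigr)^{-\nu'}+\sum_\rho(R/\rho)^{\nu\beta}c_\rho(x,y).
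\]
The second bound in (iv) follows from \eqref{eq:vol}, \(\nu'>\nu\), and \(\beta>1\).

\smallskip\noindent\emph{Supports of small diameter.}
Suppose that \(N>(\diam X/R)^\nu\).
Let \(\rho\ge R\) be the smallest scale with \(\rho\ge\diam X\), and set
\[
 \cE_X(Y):=N^{-1}\sum_{x\in X}\PP\circ\cB_{x,\rho}(Y).
\]
We have \(\rho\le K(R+\diam X)\) and \((\rho/R)^\nu\le K^\nu N\), so \(w^m_X\le C_mw^m_\rho\).
This gives (i)--(iii).
Part~(iv) follows from \(N^{-1}\le CN^{\beta-1}(R/\rho)^{\nu\beta}\).

\smallskip\noindent\emph{Supports of large diameter.}
From now on, let \(N\le(\diam X/R)^\nu\), and put
\[
 R':=RN^{1/(2a+\nu)},\quad R'':=RN^{1/a},\quad\Lambda:=X^{(R')},\quad
 \lambda:=N(R/R')^a=N^{\beta/2},\quad n:=\lceil N^\beta\rceil.
\]
Then \(R'\le R''\le\diam X\), \(|\Lambda|\le CR^\nu N^\beta\), and \(\lambda^2\le n\).
For \(Y\supseteq\Lambda\), define
\[
 \omega(Y):=\max\Bigl\{1,\max_{y\in Y}\frac{\dist(y,X)}{R''}\Bigr\}^a,
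 \qquad\xi(Y):=\frac{|Y\setminus\Lambda|}{R^\nu},
 \qquad\omega_m:=\omega\,(1+\xi)^m.
\]
Under unions, \(\omega\) is submultiplicative and \(\xi\) is subadditive.
Moreover,
\begin{equation}
 w^m_X(Y)\le C_m\,\omega(Y)\bigl(1+\xi(Y)/(2n)\bigr)^m.
 \label{eq:wX}
\end{equation}

For a pair \(\alpha=(x,Y)\) with \(x\in X\), put \(G_\alpha:=\frac\pi2\cB_{x,R}(Y)S_x\) and \(Y_\alpha:=\Lambda\cup Y\).
The operators \(G_\alpha\) are self-adjoint, and \(G:=\sum_\alpha G_\alpha\) satisfies \(\|G-G_X\|\le\frac\pi2Ne_{s,t}(\cB)\).
Call \(\alpha\) \emph{inner} if \(\diam Y\le R'\), \emph{middle} if \(R'<\diam Y\le R''\), and \emph{outer} otherwise.
Only pairs with \(x\in Y\) occur, so there are finitely many inner and middle pairs.
The inner terms add up to an operator \(G_0\in\widehat\A^+_\Lambda\).

For middle pairs, \(\omega(Y_\alpha)=1\).
For outer pairs, \(\omega(Y_\alpha)\le w^0_R(Y)/N\).
For both kinds, \(\omega_m(Y_\alpha)\le(\lambda/N)w^m_R(Y)\).
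It follows that
\begin{equation}
 \sum_{\alpha\text{ not inner}}\omega_m(Y_\alpha)\|G_\alpha\|\le2\lambda M_m,
 \qquad
 \sum_{\alpha\text{ outer}}\omega(Y_\alpha)\|G_\alpha\|\le2M_*,
 \label{eq:Gsum}
\end{equation}
and, for \(y\notin\Lambda\),
\begin{equation}
 \sum_{\alpha:\,Y_\alpha\ni y}\omega_k(Y_\alpha)\|G_\alpha\|\le\frac{2\lambda}N\sum_{x\in X}c_R(x,y).
 \label{eq:Gcol}
\end{equation}

\smallskip\noindent\emph{Expansion of \(\E^{\I G/n}\).}
Put \(G_\alpha(\theta):=\E^{\I\theta G_0}G_\alpha\E^{-\I\theta G_0}\).
With all \(\alpha_i\) middle or outer, the Dyson series is
\[
 \E^{\I G/n}=\sum_{q\ge0}\ \sum_{\alpha_1,\dots,\alpha_q}\I^q
 \int_{0\le\theta_1\le\dots\le\theta_q\le1/n}
 G_{\alpha_1}(\theta_1)\cdots G_{\alpha_q}(\theta_q)\,\dd\theta\ \E^{\I G_0/n}.
\]
Assign each term to \(\Lambda\cup Y_{\alpha_1}\cup\dots\cup Y_{\alpha_q}\).
Its norm is at most \(\prod_i\|G_{\alpha_i}\|/(n^qq!)\).

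Following the idea of \cite{WBC22}, we now distribute part of the term of order zero among the terms of order one.
For middle \(\alpha\), put \(\mu_\alpha:=\|G_\alpha\|/(2\lambda M_*)\), so that \(\sum_\alpha\mu_\alpha\le1\).
Move \(\mu_\alpha\E^{\I G_0/n}\) from the support \(\Lambda\) to the support \(Y_\alpha\).
Since \(G_\alpha(\theta)\) is self-adjoint,
\[
 \Bigl\|\mu_\alpha+\I\int_0^{1/n}G_\alpha(\theta)\,\dd\theta\Bigr\|
 \le\sqrt{\mu_\alpha^2+\|G_\alpha\|^2/n^2}\le\mu_\alpha\bigl(1+2M_*^2/n\bigr).
\]
Let \(E(Y)\) be the sum of everything now assigned to \(Y\), and put \(\|E\|_m:=\sum_Y\omega_m(Y)\|E(Y)\|\).
Then \(\sum_YE(Y)=\E^{\I G/n}\), and \eqref{eq:Gsum} gives
\begin{equation}
 \|E\|_0\le1+\frac{2M_*^2}n+\frac{2M_*}n+\sum_{q\ge2}\frac{(2M_*\lambda/n)^q}{q!}\le1+\frac Cn.
 \label{eq:E0}
\end{equation}
For \(m\ge1\), we use \((1+\sum_{i=1}^q\xi_i)^m\le q^{m-1}\sum_i(1+\xi_i)^m\) and \(\lambda\le n\) to obtain
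\begin{equation}
 \|E\|_m\le1+M_m+2M_m\sum_{q\ge1}\frac{q^m(2M_*)^{q-1}}{q!}\le C_m(1+M_m).
 \label{eq:Em}
\end{equation}
A support contains a site \(y\notin\Lambda\) only if one of its sets \(Y_{\alpha_i}\) does.
Under the hypotheses of (iv), \eqref{eq:Gcol} thus gives
\begin{equation}
 \sum_{Y\ni y}\omega_k(Y)\|E(Y)\|
 \le\Bigl(\frac1{2\lambda}+\frac{\E^{2M'}}n\Bigr)\frac{2\lambda}N\sum_{x\in X}c_R(x,y)
 \le\frac CN\sum_{x\in X}c_R(x,y).
 \label{eq:Ey}
\end{equation}

\smallskip\noindent\emph{The maps and their bounds.}
Define
\[
 \cE_X(Y)A:=\sum_{Y_1\cup\dots\cup Y_{2n}=Y}
 \PP\bigl(E(Y_1)\cdots E(Y_n)\,A'\,E(Y_{n+1})^*\cdots E(Y_{2n})^*\bigr).
\]
This map is linear and preserves adjoints.
It depends continuously on the inner and middle \(G_\alpha\) and on those with \(Y_\alpha\subseteq Y\), and on no others.
Its sum over \(Y\) is \(\PP(\E^{\I G}A'\E^{-\I G})\), so \eqref{eq:swap} proves (i).

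By \eqref{eq:E0}, \(\|E\|_0^i\le C\) for \(0\le i\le2n\).
Together with \eqref{eq:wX}, this proves (ii) for \(m=0\).
For \(m\ge1\), convexity gives
\[
 \Bigl(1+\frac{\xi(Y)}{2n}\Bigr)^m\le\frac1{2n}\sum_{i=1}^{2n}(1+\xi(Y_i))^m,
\]
and (ii) follows from \eqref{eq:Em}.

For (iii), put \(\Delta:=M_0(\cB-\cB')\).
Replacing \(\cB\) by \(\cB'\) changes \(G_0\) by at most \(2N\Delta\), and hence each \(\E^{\I\theta G_0}\) with \(|\theta|\le1/n\) by at most \(2\Delta\).
By \eqref{eq:Gsum} for the difference, the families \((G_\alpha/n)\) and \((\mu_\alpha)\) change by at most \(2\Delta\) in the sum weighted by \(\omega(Y_\alpha)\).
Comparing the Dyson series factor by factor gives \(\|E-E'\|_0\le C\Delta\).
Replacing the \(2n\) factors in \(\cE_X\) one at a time proves (iii).

For (iv), let first \(y\notin\Lambda\).
Then \(y\in Y_i\) for some \(i\), and
\[
 \Bigl(1+\frac{\xi(Y)}{2n}\Bigr)^k\le(1+\xi(Y_i))^k\,\frac1{2n-1}\sum_{l\ne i}(1+\xi(Y_l))^{k+1}.
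\]
Summing over \(i\) and using \eqref{eq:E0}--\eqref{eq:Ey} gives the bound \(CnN^{-1}\sum_{x\in X}c_R(x,y)\).
This suffices because \(n\le2N^\beta\).
If \(y\in\Lambda\), the sum in (iv) is at most \(C\), by (ii) with \(m=k+1\).
In this case some \(x\in X\) satisfies \(d(x,y)\le R'\), and so \(g(x,y)\ge(2R'/R)^{-\nu'}=2^{-\nu'}N^{-(\beta-1+\varepsilon)}\).
\end{proof}

\subsection{The fixed-point equation}
\label{subsec:fixed}

Let \(|t-s|\le T\) and \(A\in\widehat\A^+_{\ball_\rho(x)}\).
Let \(\tau^{\le\rho}\) be generated by the terms of diameter at most \(\rho\).
For \(u\) between \(s\) and \(t\), write
\[
 \tau^{\le\rho}_{u,t}(A)=\sum_{\rho'\ge\rho}A_{\rho'}(u),
\]
where the partial sum up to \(\rho'\) is \(\F_{\ball_{\rho'}(x)}\tau^{\le\rho}_{u,t}(A)\).
Proposition~\ref{prop:lr}, \eqref{eq:ce}, and \eqref{eq:scales} imply
\begin{equation}
 \|A_{\rho'}(u)\|\le C\E^{-\rho'/(K\rho)}\|A\|.
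 \label{eq:shell}
\end{equation}
Let \(\sum'\) denote the sum over all \(\rho'\ge\rho\) and all \(Z\) that meet \(\ball_{\rho'}(x)\) and have \(\diam Z>\rho\).
Duhamel's formula becomes
\begin{equation}
 \tau_{s,t}(A)=\sum_{\rho'\ge\rho}A_{\rho'}(s)
 +\I\int_s^t{\sum}'\bigl[\tau_{s,u}(\Phi_u(Z)),\tau_{s,u}(A_{\rho'}(u))\bigr]\,\dd u.
 \label{eq:exact}
\end{equation}
Both \eqref{eq:shell} and \eqref{eq:exact} are first obtained in finite volume.
They pass to the limit, the latter by dominated convergence.

Consider ball families \(\cB^{s,t}\), \(|t-s|\le T\), whose coefficients are continuous in \((s,t)\) and which satisfy \(M_0(\cB^{s,t})\le M_*\).
They form a complete metric space with distance \(\sup_{s,t}M_0(\cB^{s,t}-\cB'^{\,s,t})\).
Let \(\cE^{s,t}\) be the maps given by Lemma~\ref{lem:ext}, and define
\begin{equation}
\begin{split}
 (\cM\cB)^{s,t}_{x,\rho}(Y)A
 &:=\sum_{\rho'\ge\rho:\ \ball_{\rho'}(x)=Y}A_{\rho'}(s)\\
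 &\quad+\I\int_s^t{\sum}'\sum_{Y_1\cup Y_2=Y}
 \bigl[\cE^{s,u}_Z(Y_1)\Phi_u(Z),\ \cB^{s,u}_{x,\rho'}(Y_2)A_{\rho'}(u)\bigr]\,\dd u.
\end{split}
\label{eq:map}
\end{equation}
This is again a ball family.
Its coefficients are continuous, since only subsets of \(Y\) occur and the sum over \(\rho'\) converges uniformly.

\begin{lemma}
\label{lem:fixed}
For suitable \(M_*\) and \(C_*\), depending only on \(a,\nu,C_\Gamma,L\), the map \(\cM\) has a unique fixed point \(\cB\), and \(e_{s,t}(\cB^{s,t})=0\).
If \(h>\beta(k+1)\) and \(\sup_u\|\Phi_u\|_{a;h}\le L'\), then \(M_{k+1}(\cB^{s,t})\) and \(\widetilde M_k(\cB^{s,t})\) are bounded by a constant depending in addition only on \(k,h,L'\).
\end{lemma}

\begin{proof}
By \eqref{eq:shell} and \eqref{eq:vol}, the first line of \eqref{eq:map} contributes at most a constant to each \(M_m\) and to \(\widetilde M_k\).
These constants do not involve \(M_*\).
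Choose \(M_*\ge1\) at least twice as large as the one for \(M_0\).

In the second line, \(Y_1\supseteq Z\) and \(Y_2\supseteq\ball_{\rho'}(x)\) intersect, so \(\diam Y\le\diam Y_1+\diam Y_2\).
Since \(R\le\rho<\diam Z\), this gives
\begin{equation}
 w^m_\rho(Y)\le C_m\Bigl(\frac{\rho'}\rho\Bigr)^{a+m\nu}\Bigl(\frac{\diam Z}\rho\Bigr)^a|Z|^{\beta m}
 \bigl(w^m_Z(Y_1)w^0_{\rho'}(Y_2)+w^0_Z(Y_1)w^m_{\rho'}(Y_2)\bigr).
 \label{eq:union}
\end{equation}
For all \(b,b'\ge0\), volume growth and \eqref{eq:scales} imply
\begin{equation}
 {\sum}'\E^{-\rho'/(K\rho)}\Bigl(\frac{\rho'}\rho\Bigr)^{b'}\Bigl(\frac{\diam Z}\rho\Bigr)^a|Z|^b\|\Phi_u(Z)\|
 \le C_{b'}\rho^{\nu-a}\|\Phi_u\|_{a;b}\le C_{b'}\frac\delta T\|\Phi_u\|_{a;b}.
 \label{eq:kernel}
\end{equation}

\smallskip\noindent\emph{Existence and exactness.}
Combine \eqref{eq:shell}, \eqref{eq:union} with \(m=0\), and \eqref{eq:kernel} with \(b\le\beta\).
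Part~(ii) of Lemma~\ref{lem:ext} gives \(M_0(\cM\cB)\le M_*/2+C\delta\).
Parts~(ii) and~(iii) show that \(\cM\) has Lipschitz constant at most \(C\delta\).
Subtracting \eqref{eq:exact} from the sum of \eqref{eq:map} over \(Y\) and using part~(i) gives
\[
 \sup_{s,t}e_{s,t}\bigl((\cM\cB)^{s,t}\bigr)\le C\delta\sup_{s,t}e_{s,t}(\cB^{s,t}).
\]
Fix \(C_*\) so that \(C\delta\le1/2\) in these three bounds.
Then \(\cM\) is a contraction of the space into itself.
The error of its fixed point is at most \(M_*+1\), so the last inequality forces it to vanish.

\smallskip\noindent\emph{Higher moments.}
Let \(\cB_i:=\cM^i(0)\) and \(m:=k+1\).
By \eqref{eq:union}, Lemma~\ref{lem:ext}(ii), and \eqref{eq:kernel} with \(b=\beta m<h\),
\begin{equation}
 M_m(\cB_{i+1}^{s,t})\le C+\frac CT\Bigl|\int_s^tM_m(\cB_i^{s,u})\,\dd u\Bigr|.
 \label{eq:gronwall}
\end{equation}
This inequality is linear in \(M_m\), so no further smallness is needed.
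Induction gives \(M_m(\cB_i^{s,t})\le C\E^{C|t-s|/T}\le C\E^C=:M'\).

\smallskip\noindent\emph{Sums through an output site.}
Use \eqref{eq:union} with \(m=k\), and bound its last factor by \(2w^k_Z(Y_1)w^k_{\rho'}(Y_2)\).
Fix \(y\), sum over \(x\), and divide by \(\rho^\nu\).

For the terms with \(y\in Y_2\), we sum over \(Y_1\) by Lemma~\ref{lem:ext}(ii) with \(m=k+1\), then over \(Z\), and then over \(x\) and \(Y_2\).
The last sum is at most \(\rho'^\nu\widetilde M_k(\cB_i^{s,u})\).
Since \eqref{eq:shell} absorbs all powers of \(\rho'/\rho\), the contribution to the integrand is at most \(C\rho^{\nu-a}\widetilde M_k(\cB_i^{s,u})\).

For the terms with \(y\in Y_1\), the sum over \(Y_2\) is at most \(M'\).
A given \(Z\) occurs for at most \(C|Z|\rho'^\nu\) centers \(x\).
Lemma~\ref{lem:ext}(iv) with \(\varepsilon:=h-\beta(k+1)\) bounds this contribution by
\[
 C\rho^{-a}\sum_Z(\diam Z)^a|Z|^h\|\Phi_u(Z)\|\sum_{z\in Z}g(z,y)
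 \le CL'R^{\nu-a}\bigl(1+\widetilde M_k(\cB_i^{s,u})\bigr).
\]
Since \(R^{\nu-a}\le1/T\), inequality \eqref{eq:gronwall} also holds for \(\widetilde M_k\).
Thus \(\widetilde M_k(\cB_i^{s,t})\) is bounded as well.
The iterates converge coefficientwise, and Fatou's lemma transfers both bounds to \(\cB\).
\end{proof}

\subsection{Proof of the propagation theorem}
\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:pol}]
For \(|t-s|\le T\), put \(\cT_{s,t;X}(Y):=\cE^{s,t}_X(Y)\), using the fixed point of Lemma~\ref{lem:fixed}.
These maps are independent of \(p,k,h\).
They form a local decomposition by Lemma~\ref{lem:ext}(i) and~(ii).
For \(0\le p\le a\),
\[
 |Y|^k(1+\diam Y)^p\le R^{k\nu}|X|^{\beta k}(R+\diam X)^p\,w^k_X(Y).
\]
Part~(ii) with \(m=k+1\) therefore gives \eqref{eq:main-single}, with \(R\) in place of \(r\).
Part~(iv) with \(\varepsilon=h-\beta(k+1)\) gives
\begin{align*}
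 \absn{\cT_{s,t}\Psi}_{p;k}
 &\le CR^{k\nu+p}\sup_y\sum_xg(x,y)\sum_{X\ni x}|X|^{h-1}(1+\diam X)^p\|\Psi(X)\|\\
 &\le CR^{(k+1)\nu+p}\|\Psi\|_{p;h-1}.
\end{align*}
Combining the horizons as in Subsection~\ref{subsec:scales} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The first assertion is \eqref{eq:main} for all \(k\).
For the second, use the same scales and cutoffs for all \(\lambda\).
The operators \(A_{\rho'}(u)\) in \eqref{eq:map} are continuous in \(\lambda\), because the dynamics are.
We may therefore carry out the fixed-point argument among families that are jointly continuous in \((\lambda,s,t)\).
By \eqref{eq:main}, \(\|\cT^\lambda_{0,t}\Psi_\lambda\|_{a;k}\) is bounded by a polynomial in \(|t|\), uniformly in \(\lambda\).
Integration against \(|W|\) bounds \(\|\eta_\lambda\|_{a;k}\), and dominated convergence proves continuity of each term.
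The terms are self-adjoint because \(W\) is real and the maps preserve adjoints.
\end{proof}

\appendix

\section{Optimality of the time exponent and of the moment assumption}
\label{app:opt}

We prove Theorem~\ref{thm:opt} with qubit examples.
A site with \(q+1\) modes has even algebra \(M_{2^q}(\mathbb C)\oplus M_{2^q}(\mathbb C)\), which contains a unital copy of \(q\) qubits.
Copies at different sites commute, so the examples are fermionic ones, as in \cite[Appendix~B]{Teufel26}.
A sequence of constant pulses becomes a smooth path, with the same final propagator and at most twice the norm, when each pulse is multiplied by a suitable bump function.

Suppose that all terms of \(\Phi\) and \(\Psi\) lie in a finite set \(\Omega\) and that \(\Xi\) represents \(\tau_{0,t}(\Psi)\).
For \(\varphi:=\tr(\varrho\,\cdot)\) with \(\varrho\in\A_\Omega\) and \(\tr\varrho=0\), we have
\begin{equation}
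 \varphi\Bigl(\tau_{0,t}\Bigl(\sum_X\Psi(X)\Bigr)\Bigr)=\sum_{Y\cap\Omega\ne\varnothing}\varphi(\Xi(Y)).
 \label{eq:test}
\end{equation}
Indeed, the difference of the two operators commutes with the full matrix algebra \(\A_\Omega\), so its image under \(\F_\Omega\) is a scalar.

\subsection{Time growth}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(i)]
Let \(Q\) be a cube with \(\ell^\nu\) sites, and let \(|\bar0\rangle,|\bar1\rangle\) be its two constant basis states.
We need a unitary \(U_\ell\) that fixes \(|\bar0\rangle\) and maps the state with a single \(1\) at a given corner to \(|\bar1\rangle\).
If \(\mathsf H\) is the Hadamard gate at this corner, then \(W_\ell:=U_\ell\mathsf HU_\ell^*\) acts as a Hadamard gate on the span of \(|\bar0\rangle,|\bar1\rangle\).

Nearest-neighbor controlled-NOT gates implement \(U_\ell\) in time \(C\ell\).
For \(a<\nu+1\), we use the recursion of Tran et al.\ \cite{TranST21}.
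Fix an integer \(m\) with \(m^{a-\nu}>5\), and divide a cube of side \(m\ell\) into cubes of side \(\ell\).
Apply \(U_\ell\) on the corner cube \(Q_0\) and \(W_\ell\) on each other cube.
Then apply \(\exp(-\I\pi\ell^{-2\nu}\sum_{x\in Q_0,\,y\notin Q_0}n_xn_y)\), where \(n_x=|1\rangle\langle1|_x\).
Finally, apply the \(W_\ell\) once more.
This implements \(U_{m\ell}\).
With a bounded interaction norm, the middle step takes time \(C\ell^{a-\nu}\).
The durations thus satisfy \(t_{m\ell}\le5t_\ell+C\ell^{a-\nu}\), and so \(t_\ell\le C\ell^{a-\nu}\) when \(\ell\) is a power of \(m\).

For each \(t\ge1\), a two-site path therefore implements \(W_\ell\) by time \(t\), for some \(\ell\ge ct^{\max\{1,1/(a-\nu)\}}\).
Let \(\Psi(\{x\}):=\sigma^z_x\) for \(x\in Q\), and take \(\varrho:=2^{|Q|}|\bar1\rangle\langle\bar0|\).
Then \(\|\varphi\|=1\), and the left side of \eqref{eq:test} equals \(|Q|\).
If \(x\in Q\setminus Y\), conjugation by \(\sigma^z_x\) fixes \(\A_Y\) and changes the sign of \(\varrho\), so \(\varphi\) vanishes on \(\A_Y\).
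Hence \(\sum_{Y\supseteq Q}\|\Xi(Y)\|\ge\ell^\nu\), which gives \(\|\Xi\|_{p;k}\ge\ell^{(k+1)\nu+p}\).
\end{proof}

\subsection{Support-size moments}

Let \(\Omega\) be a cube of side \(D\), tiled by \(N\) cubes \(Q_i\) of side \(\ell\).
Put \(M:=\ell^\nu\) and \(V:=NM=D^\nu\).
Each site carries two qubits.
We write \(\sigma^z_x\) and \(\sigma^+_x=|0\rangle\langle1|_x\) for operators on the first, and \(z_x\) for the Pauli \(z\)-matrix of the second.
Partition \(\Omega\) into \(M\) \emph{transversals} \(X\), each containing one site of every \(Q_i\), and define
\[
 H:=\frac1{2\sqrt V}\sum_i\sum_{x,y\in Q_i}\sigma^z_xz_y,
 \qquad P_X:=\prod_{x\in X}\sigma^+_x,
 \qquad f:=\exp\Bigl(\frac\I{\sqrt V}\sum_{y\in\Omega}z_y\Bigr).
\]
The interaction defining \(H\) has \(\|\cdot\|_{a;0}\)-norm at most \(C\ell^{a+\nu}V^{-1/2}\), and \(\E^{\I H}P_X\E^{-\I H}=P_Xf\).

Let \(\varrho_1\) be the density, with respect to \(\tr\), of the state in which the first qubits of each transversal are in \((|\bar0\rangle+|\bar1\rangle)/\sqrt2\).
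Thus \(\tr(\varrho_1P_X)=1/2\).
For an integer \(1\le q\le V/2\) and a set \(S\subseteq\Omega\) with \(|S|\ge V/2\), take
\[
 \varrho:=\varrho_1\binom{|S|}q^{-1/2}\sum_{U\subseteq S,\,|U|=q}\ \prod_{y\in U}z_y.
\]
A direct calculation gives
\begin{equation}
 \varphi(P_Xf)=\I^q\eta,
 \qquad
 \eta:=\frac12\binom{|S|}q^{1/2}\sin^q(V^{-1/2})\cos^{|S|-q}(V^{-1/2})\ge c_q>0.
 \label{eq:eta}
\end{equation}
For \(B\in\A_Y\), only the sets \(U\subseteq Y\) contribute to \(\varphi(B)\), as one sees by flipping a second qubit outside \(Y\).
The sum over these \(U\) acts on different qubits than \(\varrho_1\), and its summands are orthonormal for \(\tr\).
The Cauchy--Schwarz inequality therefore gives
\begin{equation}
 |\varphi(B)|\le\binom{|Y\cap S|}q^{1/2}\binom{|S|}q^{-1/2}\|B\|
 \le\Bigl(\frac{|Y\cap S|}{|S|}\Bigr)^{q/2}\|B\|.
 \label{eq:small}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(ii) and (iii)]
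Let \(\ell\to\infty\), and choose \(D\) so that \(V\asymp\ell^{2a+2\nu}\).
Then \(H\) has a bounded interaction norm and \(V\asymp N^\beta\).
Take \(S=\Omega\) and an odd \(q\ge2(k+1+p/\nu)\).
Since \(|Y|\le(1+\diam Y)^\nu\),
\[
 \Bigl(\frac{|Y\cap\Omega|}V\Bigr)^{q/2}\le\frac{|Y\cap\Omega|}V\,\frac{|Y|^k}{V^k}\,\frac{(1+\diam Y)^p}{D^p}.
\]
Together with \eqref{eq:test} and \eqref{eq:small}, this gives
\begin{equation}
 \|\Xi\|_{p;k}\ge V^kD^p\,\Bigl|\varphi\Bigl(\tau_{0,1}\Bigl(\sum_X\Psi(X)\Bigr)\Bigr)\Bigr|.
 \label{eq:lower}
\end{equation}

For (ii), evolve with \(H\), and let \(\Psi(X):=P_X\) on the transversals.
Then \(\|\Psi\|_{p;h-1}\le CN^{h-1}D^p\).
By \eqref{eq:eta} and \eqref{eq:lower}, \(\|\Xi\|_{p;k}\ge c_qMV^kD^p\ge cN^{\beta(k+1)-1}D^p\).
The quotient tends to infinity.

For (iii), let \(\Psi(\{x\}):=\sigma^z_x\) on \(\Omega\).
Put \(G:=\varepsilon\sum_X(P_X+P_X^*)\) with \(\varepsilon:=N^{-h}D^{-a}\).
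Two pulses with bounded \(\|\cdot\|_{a;h}\)-norm implement \(\E^{-\I G}\E^{-\I H}\) in time one.
On a transversal, \(P_X+P_X^*\) exchanges the two constant states and annihilates the other basis states.
Hence
\[
 \E^{\I G}\Bigl(\sum_{x\in\Omega}\sigma^z_x\Bigr)\E^{-\I G}=F-\I N\sin(2\varepsilon)\sum_X(P_X-P_X^*),
\]
where \(F\) is a function of the \(\sigma^z_x\).
The operator \(F\) commutes with \(H\), and \(\varphi(F)=0\).
Since \(q\) is odd, \(\varphi(P_X^*f^*)=-\I^q\eta\).
Thus \eqref{eq:lower} gives
\[
 \|\Xi\|_{a;k}\ge2\eta\sin(2\varepsilon)V^{k+1}D^a\ge cN^{\beta(k+1)-h}\longrightarrow\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(iv)]
We superpose \(n\) versions of the example, acting on different pairs of qubits.
Let \(D_j,N_j,M_j,V_j\) be the parameters of version \(j\).
Choose them so that \(D_{j-1}\) divides \(D_j\), \(M_j\ge8V_{j-1}\), and \(V_j\asymp n^2M_j^{2(a+\nu)/\nu}\).
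Then \(M_j\asymp(N_j/n^2)^{\beta-1}\).
For each \(j\), divide a fixed cube of side \(D_n\) into tiles of side \(D_j\), and place version \(j\) of \(H\) on every tile.
Each version has interaction norm at most \(C/n\), so the sum is a two-site path.

Let \(\cT\) be any local decomposition.
For a transversal \(X\) of a tile, put
\[
 \gamma(X,y):=\sum_{Y\ni y}\|\cT_{0,1;X}(Y)P_X\|.
\]
By \eqref{eq:eta} and \eqref{eq:small} with \(q=2\), the average of \(\gamma(X,\cdot)\) over any set containing at least half of the tile is at least \(c_2\).
Hence \(\gamma(X,y)\ge c_2\) on at least half of the tile.

For a site \(y\), let \(\phi_j(y)\) be the fraction of the transversals of its \(j\)-th tile for which \(\gamma(X,y)\ge c_2\).
By averaging, some \(y\) satisfies \(\sum_j\phi_j(y)\ge n/2\).
From the transversals counted by \(\phi_j(y)\), discard those that meet the \((j-1)\)-th tile of \(y\).
There are at most \(V_{j-1}\le M_j/8\) of them.
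The remaining transversals of all versions are pairwise disjoint.
Set \(\Psi(X):=N_j^{1-\beta}P_X\) on those of version \(j\).
Then \(\|\Psi\|_{0;\beta-1}\le1\), whereas
\[
 \absn{\cT_{0,1}\Psi}_{0;0}\ge c_2\sum_{j=1}^n\max\bigl\{\phi_j(y)-\tfrac18,0\bigr\}M_jN_j^{1-\beta}\ge c\,n^{3-2\beta}.
\]
The right side is unbounded because \(\beta<4/3\).
\end{proof}

\end{document}
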